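\documentclass[10pt]{article}
\usepackage[hmargin=35mm,vmargin=40mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{construction}{Construction}

\newcommand{\NP}{\textbf{NP}}
\newcommand{\coNP}{\textbf{co-NP}}
\newcommand{\sat}{\textsc{monotone 1-in-3 sat}}
\newcommand{\inst}{\mathcal{I}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The hardness of detecting Anosov flows on 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is a long-standing problem to determine which closed 3-manifolds carry an Anosov flow. We prove that deciding this is \NP-hard, and that the same is true for pseudo-Anosov flows. Both results hold for graph manifolds assembled from just two kinds of Seifert piece. Consequently, unless $\NP=\coNP$, no system of efficiently checkable obstructions can account for all the manifolds without such flows. The proof adapts a method of Burton and Spreer, in which gadgets exchange truth values across tori. Here the truth value on a torus is the slope of a closed orbit, reduced modulo three.

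\medskip
\noindent\textbf{Keywords}\quad Computational topology, 3-manifolds, Anosov flows, pseudo-Anosov flows, graph manifolds, \NP-hardness
\end{abstract}

\section{Introduction}
\label{sec:intro}

A central question linking dynamics with 3-dimensional topology asks which closed 3-manifolds carry an \emph{Anosov flow}. The same question is asked of \emph{pseudo-Anosov flows}, which may have finitely many singular orbits. See \cite{calegari03,potrie25} for background on these existence problems.

For some classes of manifolds the answer is simple. In the solvable case, the manifolds with Anosov flows are the torus bundles with hyperbolic monodromy \cite{plante81}. In the Seifert fibred case, they are the finite covers of unit tangent bundles of hyperbolic orbifolds \cite{barbot96,ghys84}. Beyond these cases there are many constructions \cite{bby17,fried83,goodman83,handel80} and many obstructions \cite{bnr97,cd03,pt72,rss03}, but no general criterion.

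The natural next class is that of \emph{graph manifolds}, which are made of Seifert fibred pieces glued along tori. Here there are good reasons to expect a simple answer. Barbot \cite{barbot96} and Barbot and Fenley \cite{bf13,bf21} have described how a flow can behave in each piece. Moreover, other properties of graph manifolds, such as virtual fibring and non-positive curvature, can be read from explicit matrices \cite{buyalo05}.

In this paper we approach the existence problem through computational complexity. Known \NP-hard problems on 3-manifolds include knot genus \cite{aht06}, Heegaard genus \cite{bds17}, finding non-orientable surfaces of given genus \cite{bdw17}, and finding short sequences of moves between triangulations \cite{tt26}; see \cite{lackenby20} for a survey. On the positive side, the existence of an essential lamination is decidable \cite{agolli03}, and fibredness lies in \NP\ \cite{baroni26}. To our knowledge, no hardness result was known for either of the following problems.

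\begin{problem}[\textsc{anosov flow}, \textsc{pseudo-anosov flow}]
Given a triangulation of a closed connected orientable 3-manifold $M$, decide whether $M$ carries an Anosov flow (respectively, a pseudo-Anosov flow). The input size is the number $n$ of tetrahedra.
\end{problem}

\begin{theorem}
\label{thm:np}
\textsc{anosov flow} and \textsc{pseudo-anosov flow} are \NP-hard, even for graph manifolds.
\end{theorem}

An instance of \sat\ is a list of triples of boolean variables, called clauses. It is \emph{solvable} if some assignment makes exactly one variable true in every clause. Deciding solvability is \NP-complete \cite{schaefer78}, so Theorem~\ref{thm:np} follows from the next statement.

\begin{theorem}
\label{thm:reduction}
From an instance $\inst$ of \sat\ with $c$ clauses, one can build in polynomial time a triangulation, with $O(c)$ tetrahedra, of a closed connected orientable irreducible graph manifold $M_\inst$ for which the following are equivalent:
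\begin{enumerate}[(i)]
\item $\inst$ is solvable;
\item $M_\inst$ carries a transitive Anosov flow;
\item $M_\inst$ carries a pseudo-Anosov flow.
\end{enumerate}
\end{theorem}

The construction also outputs the Seifert pieces and gluing matrices of $M_\inst$. The difficulty therefore remains when the topology of the manifold is completely known.

There is a linear-size reduction from \textsc{3-sat} to \sat, and under the exponential time hypothesis \textsc{3-sat} cannot be solved in time subexponential in the number of clauses \cite{ipz01}. Theorem~\ref{thm:reduction} thus has the following consequences.

\begin{corollary}
\label{cor:obstruction}
Unless $\NP=\coNP$, there is no system of certificates, of polynomial size and checkable in polynomial time, for the non-existence of Anosov flows on graph manifolds. Under the exponential time hypothesis, \textsc{anosov flow} cannot be solved in time $2^{o(n)}$. Both statements also hold for pseudo-Anosov flows.
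\end{corollary}

The plan of our reduction comes from Burton and Spreer \cite{bs13}, who showed that it is \NP-complete to detect a taut angle structure on a triangulation. They join variable, fork and clause gadgets along tori, and arrange that a structure can meet each torus in only two \emph{boundary patterns}, which stand for true and false.

A taut angle structure belongs to a particular triangulation, and so it has finitely many possible patterns from the outset. For flows the natural datum on a torus is the slope of a closed orbit, and there are infinitely many candidates. Our main new step is to reduce this slope modulo three, which leaves four possibilities. Singular fibres of order three then exclude two of them, namely the fibre directions on the two sides of the torus. The same singular fibres force a linear relation among the patterns around each piece.

Several other ingredients are due to earlier authors. The flows that we construct are of the type introduced by Handel and Thurston \cite{handel80}. Our analysis of an arbitrary flow rests on the structure theory of Barbot and Fenley \cite{bf13,bf21}. Clay and Pinsky \cite{clay20} obtained many flows on one graph manifold by assembling it from geodesic flow pieces in different ways. Lackenby \cite{lackenby17} encoded graphs in torus decompositions to show that the homeomorphism problem is at least as hard as graph isomorphism.

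Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:slopes} shows that the slope of a closed orbit is unique on the tori that concern us. Section~\ref{sec:np} gives the reduction, and Section~\ref{sec:conc} discusses what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graph manifolds}

All 3-manifolds are orientable, and the only singularities of our 2-orbifolds are cone points. A \emph{slope} on a torus $T$ is a primitive class in $H_1(T)$, taken up to sign. Every non-zero class is a multiple of a unique slope.

Let $P$ be a compact Seifert fibred manifold with non-empty boundary, whose base orbifold is orientable and has negative Euler characteristic. Then $P$ is irreducible, its boundary is incompressible, and its fibration is unique up to isotopy. The class $h$ of a regular fibre is central in $\pi_1(P)$ and non-zero in $H_1(P;\Q)$. The quotient $\pi_1(P)/\langle h\rangle$ is a non-elementary Fuchsian group.

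Suppose that a closed connected manifold $M$ is glued together from such manifolds, and that the two fibre slopes differ on every gluing torus. Then $M$ is irreducible, and the given manifolds are the pieces of its JSJ decomposition. Every graph manifold below has this form. See \cite{jaco80} for these facts.

For a 2-orbifold $\Sigma$, we write $T^1\Sigma$ for the space of oriented tangent directions. This is an orientable Seifert fibred 3-manifold, even if $\Sigma$ is non-orientable, and any metric identifies it with the unit tangent bundle. An oriented smooth curve in $\Sigma$ has a \emph{tangent lift} to $T^1\Sigma$. Reversing the curve negates the homology class of its tangent lift.

\subsection{Anosov and pseudo-Anosov flows}

A smooth flow without fixed points on a closed 3-manifold is \emph{Anosov} if the tangent bundle splits invariantly into the flow direction, a uniformly contracted line field and a uniformly expanded line field. It is \emph{transitive} if it has a dense orbit. The geodesic flow of a closed connected hyperbolic 2-orbifold is a transitive Anosov flow, and its two-dimensional weak stable foliation is transverse to the Seifert fibres.

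A \emph{pseudo-Anosov} flow has two-dimensional stable and unstable foliations as an Anosov flow does, except that they may have $p\geq3$ prongs along finitely many closed orbits. We use the topological definition of \cite{bf13}, which includes all Anosov flows, and we do not assume transitivity.

New flows are obtained by the surgery of Goodman \cite{goodman83} and Fried \cite{fried83}; see also Shannon \cite{shannon21}.

\begin{theorem}[Goodman--Fried surgery]
\label{thm:surgery}
Let $\gamma_1,\ldots,\gamma_m$ be distinct closed orbits of a transitive Anosov flow, and suppose that their local stable leaves are annuli. Let $\mu_i$ be the meridian of $\gamma_i$, and let $\lambda_i$ be the longitude given by its stable leaf. For any integers $\nu_i$, the manifold obtained by Dehn surgery along the slopes $\mu_i+\nu_i\lambda_i$ carries a transitive Anosov flow.
\end{theorem}

\subsection{The orbit space}

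Fix a pseudo-Anosov flow on a graph manifold $M$. The orbits of the lifted flow in the universal cover form a plane $\orb$, on which $\pi_1(M)$ acts \cite{fm01}. This plane carries invariant stable and unstable foliations, whose leaves are properly embedded lines or $p$-prongs. A stable leaf and an unstable leaf meet at most once. The stabiliser of any point is trivial or infinite cyclic, and an element that preserves a leaf fixes a point of that leaf.

\begin{defn}[Periodic and free]
An element $g\neq1$ of $\pi_1(M)$ is \emph{periodic} if some non-zero power of $g$ fixes a point of $\orb$. Equivalently, some non-zero power of $g$ is freely homotopic to a multiple of a closed orbit. A slope on a JSJ torus is \emph{periodic} if it represents a periodic element. A piece of $M$ is \emph{free} if its regular fibre is not periodic.
\end{defn}

A \emph{lozenge} is an open subset of $\orb$ that is foliated as a product, and is shaped like a rectangle with two opposite vertices at infinity. The other two vertices are its \emph{corners}. Its four \emph{sides} are a stable and an unstable half-leaf from each corner. A lozenge is determined by one corner together with the quadrant that it occupies there.

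Let $\Lambda$ be the graph with vertex set $\orb$ in which each lozenge is an edge joining its two corners. A \emph{stable line} is an embedded bi-infinite path in $\Lambda$ in which consecutive lozenges share their stable side at their common corner. \emph{Unstable lines} are defined in the same way.

The following facts are due to Barbot and Fenley. See \cite{barbot95,fenley98} for Anosov flows, and \cite{fenley99}, \cite[Sections 2 and 5]{bf13} and \cite[Section 2]{bfm25} for the general case.

\begin{theorem}
\label{thm:forest}
The graph $\Lambda$ is a forest. Any two points of $\orb$ that are fixed by the same non-trivial element of $\pi_1(M)$ lie in the same component of $\Lambda$.
\end{theorem}

\begin{theorem}
\label{thm:scalloped}
Let $A\cong\Z^2$ be a subgroup of $\pi_1(M)$ that contains two linearly independent periodic elements.
\begin{enumerate}[(a)]
\item Each periodic element of $A$ has a non-zero power that fixes every corner of some $A$-invariant stable or unstable line.
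\item The group $A$ preserves an open set $U\subset\orb$, called a \emph{scalloped region}, with the following properties. The two foliations give $U$ a product structure $\R\times\R$. Each component of $\orb\setminus U$ is a closed half-plane whose boundary lies in a leaf and in the closure of $U$. The stabiliser of $U$ in $\pi_1(M)$ is virtually $\Z^2$.
\end{enumerate}
\end{theorem}

\subsection{Free Seifert pieces}

The Main Theorem of Barbot and Fenley \cite{bf21} describes a free piece $P$ whose fundamental group is not virtually abelian. In the cover of $M$ corresponding to $\pi_1(P)$, there is a compact core on which the flow is orbit equivalent to a \emph{hyperbolic blow-up} of a geodesic flow piece. A geodesic flow piece is a finite cover of the geodesic flow of a compact hyperbolic orbifold with geodesic boundary. The blow-up may add closed orbits to the boundary tori, but these are parallel to the closed orbits already there. We need only the following part of this description.

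\begin{theorem}[Barbot--Fenley]
\label{thm:free}
Let $P$ be a free piece for a pseudo-Anosov flow on a graph manifold. Then there are a compact hyperbolic orbifold $\Sigma$ with geodesic boundary and a finite covering $P\to T^1\Sigma$ with the following property. On each boundary torus of $P$, the preimage of the tangent lift of the corresponding boundary geodesic has periodic slope.
\end{theorem}

\section{Periodic slopes}
\label{sec:slopes}

Theorem~\ref{thm:free} supplies a periodic slope on a torus from each side that is free. To pass information across the torus, we need to know that these slopes agree. In general a torus can have two periodic slopes, but the next lemma excludes this in the cases that we use.

\begin{lemma}
\label{l:unique}
Fix a pseudo-Anosov flow on a graph manifold $M$, and let $T$ be a boundary torus of a piece $P$. Suppose that $P$ is free, or that the base of $P$ is a disc with cone points. Then $T$ has at most one periodic slope.
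\end{lemma}

\begin{proof}
Write $G=\pi_1(P)$ and $A=\pi_1(T)\leq G$, and let $h\in A$ be the regular fibre. Assume that $T$ has two periodic slopes, so that Theorem~\ref{thm:scalloped} applies to $A$.

\medskip
\noindent\emph{Case 1: $P$ is free.}
Let $U$ be the scalloped region preserved by $A$, and put $g=h^2$. Since $h$ is not periodic, $g$ preserves no leaf. We claim that a leaf $\ell$ meets $U$ if and only if it separates $g^{-1}\ell$ from $g\ell$ in $\orb$. By symmetry we may take $\ell$ to be stable.

The stable leaves that meet $U$ are parametrised by $\R$. On this copy of $\R$, the element $g$ acts preserving orientation and without fixed points. So if $\ell$ meets $U$, then some unstable arc in $U$ runs from $g^{-1}\ell$ to $g\ell$ and crosses $\ell$ exactly once. Hence $\ell$ separates these two leaves.

If $\ell$ misses $U$, then it lies in a component $D$ of $\orb\setminus U$. Neither $gD$ nor $g^{-1}D$ equals $D$, because $g$ preserves no leaf. The set $U\cup gD\cup g^{-1}D$ is therefore disjoint from $\ell$. It is connected and contains both $g\ell$ and $g^{-1}\ell$, which proves the claim.

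A point lies in $U$ precisely when both of its leaves meet $U$, since $U$ is a product and leaves of the two foliations meet at most once. By the claim, $U$ is determined by $g$. As $g$ is central in $G$, all of $G$ preserves $U$. Thus $G$ is virtually abelian, which is impossible because $G/\langle h\rangle$ is a non-elementary Fuchsian group.

\medskip
\noindent\emph{Case 2: $h$ is periodic, and the base of $P$ is a disc with cone points.}
Some power $h^N\neq1$ fixes every corner of an $A$-invariant line $C$, which by symmetry we take to be stable. For each $g\in G$, the corners of $gC$ are also fixed by $h^N$. By Theorem~\ref{thm:forest}, the group $G$ preserves the component $\Lambda_0$ of $\Lambda$ that contains $C$, and $\Lambda_0$ is a tree.

At either corner of a lozenge, at most one other lozenge shares the stable side there. A stable line is therefore determined by any one of its lozenges. It follows that distinct translates of $C$ have no edge in common.

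Let $H$ be the stabiliser of $C$ in $G$. The kernel of its action on $C$ fixes a point of $\orb$, and so is cyclic. The image lies in the infinite dihedral group. Hence $H/\langle h\rangle$ is a solvable Fuchsian group. It contains the boundary subgroup $A/\langle h\rangle$, and so it preserves the axis of that subgroup. This axis is a boundary line of the universal cover of the oriented base orbifold, and its stabiliser is exactly $A/\langle h\rangle$. We conclude that $H=A$. The image of $A$ in the infinite dihedral group is infinite and abelian, so it consists of translations.

We can therefore orient all translates of $C$ in a $G$-invariant way. Fix a corner $x$ of $C$. For $g\in G$, let $\psi(g)$ be the signed number of oriented edges on the path in $\Lambda_0$ from $x$ to $gx$, where edges outside the translates of $C$ count as zero. Since $\Lambda_0$ is a tree and the orientations are invariant, $\psi\colon G\to\Z$ is a homomorphism. It is non-zero on $A$, and $\psi(h)=0$ because $h^N$ fixes $x$. However, the base of $P$ is a disc with cone points, so $h$ spans $H_1(P;\Q)$. This is a contradiction.
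\end{proof}

\section{NP-hardness}
\label{sec:np}

We now prove Theorem~\ref{thm:reduction}. The manifold $M_\inst$ is made from Seifert fibred \emph{blocks}, which we analyse in Section~\ref{sec:blocks}. Pairs of blocks form the \emph{fork} and \emph{clause gadgets} of Section~\ref{sec:fork}. Gadgets are attached to each other by the \emph{joints} of Section~\ref{sec:joints}, each of which carries one truth value. A cycle of forks forms a \emph{variable gadget} (Section~\ref{sec:variable}), and Section~\ref{sec:proof} assembles the parts.

\subsection{The blocks}
\label{sec:blocks}

\begin{construction}[Block]
For $d\geq1$, let $\Sigma_d$ be an oriented sphere with $d$ open discs removed and with three cone points of order three. Its orbifold Euler characteristic is $-d$. The \emph{block} $B_d$ is $T^1\Sigma_d$. We use only $B_1$ and $B_4$.

Each boundary torus $T_i$ of $B_d$ has a homology basis $(s_i,h)$. Here $s_i$ is the tangent lift of the $i$th boundary circle with its boundary orientation, and $h$ is the anticlockwise fibre. We orient all blocks so that these bases are positive.
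\end{construction}

\begin{observation}
\label{obs:homology}
Let $V\subset B_d$ be the solid torus above a small disc about a cone point, and let $q$ be the tangent lift of the anticlockwise boundary of that disc. Then the meridian of $V$ is $3q-h$. Moreover,
\begin{equation}
\label{eq:sum}
s_1+\cdots+s_d=-d\,h\qquad\text{in }H_1(B_d;\Q).
\end{equation}
\end{observation}

\begin{proof}
Pass to the smooth disc that triply covers the given disc, and let $\tilde q$ be the tangent lift of its boundary. A constant vector field gives a meridian in the class $\tilde q-h$, and this projects to $3q-h$.

Removing all three small discs from $\Sigma_d$ leaves a planar surface of Euler characteristic $-(d+1)$. The Poincar\'e--Hopf theorem gives $\sum s_i-(q_1+q_2+q_3)=-(d+1)h$. Substituting $q_j=h/3$ yields \eqref{eq:sum}.
\end{proof}

Our first lemma is a sufficient condition for a flow to exist. It is the construction of Handel and Thurston \cite{handel80}, preceded by a change of coordinates in each block.

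\begin{lemma}
\label{l:build}
Let $M$ be a closed connected manifold obtained from blocks by orientation-reversing gluings of their boundary tori. Suppose that an integer $r_i$ is assigned to each boundary torus $T_i$ of each block, so that:
\begin{enumerate}[(a)]
\item the integers on each block sum to zero;
\item each gluing identifies the slopes $s_i+r_ih$ on its two sides.
\end{enumerate}
Then $M$ carries a transitive Anosov flow.
\end{lemma}

\begin{proof}
By (a), for each block there is a smooth map $\theta\colon\Sigma_d\to S^1$ that is constant near the cone points and has degree $r_i$ on the $i$th boundary circle. Rotating the directions at each point $y$ through the angle $\theta(y)$ defines a diffeomorphism of $B_d$. It fixes $h$ and sends $s_i$ to $s_i+r_ih$. After changing coordinates by these diffeomorphisms, we may assume that every $r_i$ is zero.

Consider a gluing torus, with bases $(s,h)$ and $(s',h')$ from its two sides. The gluing has determinant $-1$, so by (b) it has the form
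\begin{equation}
\label{eq:ht}
s'=-\varepsilon s,\qquad h'=\varepsilon(h+\nu s),
\qquad\text{where }\varepsilon=\pm1\text{ and }\nu\in\Z.
\end{equation}

Give each base orbifold a hyperbolic metric in which all boundary circles are geodesics of length one. Glue these circles by isometries, reversing the boundary orientations when $\varepsilon=1$ and preserving them when $\varepsilon=-1$. The result is a closed connected hyperbolic orbifold $S$, which may be non-orientable. The manifold $T^1S$ consists of the same blocks as $M$, glued by $s'=-\varepsilon s$ and $h'=\varepsilon h$. By \eqref{eq:ht}, we obtain $M$ from $T^1S$ by cutting along each gluing torus $T$ and regluing with a power of the Dehn twist about $s$.

The curve $s\subset T$ is a closed orbit of the geodesic flow of $S$. Its geodesic is two-sided, so its local stable leaf is an annulus. The Seifert fibres are tangent to $T$ and transverse to the stable foliation. Hence $T$ and the stable leaf meet transversely along $s$, and they define the same longitude $\lambda$. Regluing by a power of the Dehn twist is then the same as Dehn surgery on $s$ along a slope $\mu\pm\nu\lambda$. Theorem~\ref{thm:surgery} completes the proof.
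\end{proof}

Our second lemma shows that, in a free block, every flow must satisfy condition (a) modulo three.

\begin{defn}[Boundary pattern]
The \emph{boundary pattern} of a slope $as_i+bh$ on a boundary torus of a block is the ratio $b/a\in\F_3\cup\{\infty\}$, where $a$ and $b$ are reduced modulo three. The pattern is \emph{finite} if it lies in $\F_3$, that is, if the slope is not congruent to $\pm h$ modulo three.
\end{defn}

\begin{lemma}
\label{l:block}
Suppose that $B_d$ is a free piece for a pseudo-Anosov flow on a graph manifold. Then each boundary torus of $B_d$ has exactly one periodic slope. The boundary patterns of these $d$ slopes are finite, and their sum in $\F_3$ is zero.
\end{lemma}

The calculation below belongs to the standard arithmetic of fibrewise coverings; compare \cite{geiges12}.

\begin{proof}
Each torus has at most one periodic slope by Lemma~\ref{l:unique}. Let $p_0\colon B_d\to T^1\Sigma$ be the covering given by Theorem~\ref{thm:free}.

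The Seifert fibration of $T^1\Sigma$ pulls back to a Seifert fibration of $B_d$. By uniqueness, we may assume after an isotopy that this is the standard one. Then $p_0$ induces an orbifold covering $\Sigma_d\to\Sigma$, and it factors through the associated covering $T^1\Sigma_d\to T^1\Sigma$. We obtain a fibre-preserving covering
\[
p\colon B_d\longrightarrow T^1\Sigma_d=B_d
\]
that induces the identity on $\Sigma_d$, and for which $p^{-1}(s_i)$ has periodic slope for every $i$.

Since $p$ covers the identity, there are integers $k\neq0$ and $m_1,\ldots,m_d$ such that
\[
p_*(h)=kh,\qquad p_*(s_i)=s_i+m_ih\qquad\text{in }H_1(T_i).
\]
We allow $k$ to be negative. Now take $V$ and $q$ as in Observation~\ref{obs:homology}. On $\partial V$ we likewise have $p_*(q)=q+mh$ for some integer $m$, and so
\[
p_*(3q-h)=3q+(3m-k)h.
\]
As $p$ maps $V$ to itself, this class is a multiple of the meridian $3q-h$. Therefore $k=3m+1$.

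Applying $p_*$ to \eqref{eq:sum} gives $-dh+(\sum m_i)h=-dkh$. Since $h\neq0$ in $H_1(B_d;\Q)$,
\[
m_1+\cdots+m_d=-d(k-1)\equiv0\pmod 3.
\]

Finally, $p_*(ks_i-m_ih)=ks_i$. The periodic slope on $T_i$ is therefore $ks_i-m_ih$ divided by $\gcd(k,m_i)$. This divisor is prime to three, so the boundary pattern is $-m_i/k=-m_i\in\F_3$. These patterns sum to zero.
\end{proof}

\subsection{The fork and clause gadgets}
\label{sec:fork}

Lemma~\ref{l:block} says nothing about a block whose fibre is periodic. We exclude such fibres by attaching a second block, called a guard. The guard also lets us change the constant term of the linear relation.

\begin{construction}[Fork and clause gadgets]
Let $\delta\in\{0,1\}$. Take a block $B_4$, and let $T$ be one of its boundary tori, with basis $(s,h)$. Take a block $B_1$, the \emph{guard}, with boundary basis $(s',h')$. Glue the guard to $T$ by
\begin{equation}
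\label{eq:guard}
s'=-(s-\delta h),\qquad h'=h+3(s-\delta h).
\end{equation}
This gluing has determinant $-1$, and the slopes $h$ and $h'$ are distinct. Call the result $J_\delta$, and call its three boundary tori \emph{ports}. The \emph{fork gadget} is $J_0$, and the \emph{clause gadget} is $J_1$.
\end{construction}

\begin{lemma}
\label{l:gadget}
Suppose that $J_\delta$ is the union of two pieces of a graph manifold with a pseudo-Anosov flow. Then each port has exactly one periodic slope. The boundary patterns of these three slopes are finite, and their sum in $\F_3$ is $\delta$.
\end{lemma}

\begin{proof}
The base of the guard is a disc with cone points, so by Lemma~\ref{l:unique} the torus $T$ has at most one periodic slope. In particular, $h$ and $h'$ are not both periodic, and so at least one of the two blocks is free.

Apply Lemma~\ref{l:block} to a free block. It gives a periodic slope $\sigma$ on $T$ that is not congruent modulo three to the fibre of that block, with either sign. By \eqref{eq:guard} we have $h'\equiv h\pmod3$. Hence $\sigma$ is different from both fibre slopes. Since $\sigma$ is the only periodic slope on $T$, both blocks are free.

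Lemma~\ref{l:block} for the guard now shows that $\sigma$ has pattern $0$ on that side. Thus $\sigma\equiv\pm(s-\delta h)\pmod3$, and $\sigma$ has pattern $-\delta$ on the side of $B_4$. The result follows from Lemma~\ref{l:block} for $B_4$.
\end{proof}

\subsection{Joining gadgets}
\label{sec:joints}

We now glue ports so that only two boundary patterns survive, and so that each of them is realised by a slope to which Lemma~\ref{l:build} applies.

\begin{construction}[Joint]
Let $w\in\{1,-2\}$. A \emph{joint of weight $w$} glues two ports, with bases $(s,h)$ and $(s',h')$, by
\[
s'=-s,\qquad h'=h+\tfrac{2}{w}\,s.
\]
This is an integer matrix of determinant $-1$. It is symmetric in the two ports, and the slopes $h$ and $h'$ are distinct.
\end{construction}

\begin{lemma}
\label{l:joint}
Consider a joint of weight $w$.
\begin{enumerate}[(a)]
\item For $x\in\{0,1\}$, the joint identifies the slopes $s+xwh$ and $s'+xwh'$.
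\item If a slope has finite boundary pattern on both sides, then the two patterns are both $0$ or both $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $s'=-s$ and $s'+wh'=-s+wh+2s=s+wh$.

For (b), note that $w\equiv1$ and $2/w\equiv2\pmod3$ for either weight. Up to sign there are four non-zero classes in the homology of the torus with $\F_3$ coefficients. They have the following representatives and patterns:
\[
\begin{array}{l|c|c|c|c}
\text{Slope} & s & s+wh & h & h'\\
\hline
\text{Pattern in the basis }(s,h) & 0 & 1 & \infty & 2\\
\text{Pattern in the basis }(s',h') & 0 & 1 & 2 & \infty
\end{array}
\]
Only the first two columns are finite on both sides.
\end{proof}

Suppose that a closed connected manifold is assembled from fork and clause gadgets using joints. Its JSJ pieces are the blocks, since no gluing matches fibres. Given a pseudo-Anosov flow on this manifold, Lemmas~\ref{l:gadget} and~\ref{l:joint} show that each joint has a unique periodic slope, whose pattern is $0$ on both sides or $1$ on both sides. We call this number the \emph{value} of the joint, and we read $1$ as true and $0$ as false.

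\begin{lemma}
\label{l:logic}
In this situation, the three joints at a fork gadget have equal values. Of the three joints at a clause gadget, exactly one has value $1$.
\end{lemma}

\begin{proof}
The number of joints of value $1$ at $J_\delta$ lies between $0$ and $3$. By Lemma~\ref{l:gadget}, it is congruent to $\delta$ modulo three.
\end{proof}

\subsection{The variable gadget}
\label{sec:variable}

The two weights are indistinguishable modulo three. We need both of them because Lemma~\ref{l:build} requires a sum to vanish in $\Z$. Every fork will therefore meet joints of weights $1$, $1$ and $-2$.

\begin{construction}[Variable gadget]
For $m\geq1$, take fork gadgets $F_1,\ldots,F_{2m}$, with indices read modulo $2m$. For $j=1,\ldots,m$, attach $F_{2j-1}$ to $F_{2j}$ by a joint of weight $-2$, and attach $F_{2j}$ to $F_{2j+1}$ by a joint of weight $1$. The result is the \emph{variable gadget} $W_m$. It has $2m$ unused ports, one on each fork.
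\end{construction}

The forks form a connected cycle, so Lemma~\ref{l:logic} gives the following.

\begin{observation}
\label{obs:variable}
In the situation of Lemma~\ref{l:logic}, all joints inside a variable gadget or on its boundary have the same value.
\end{observation}

\subsection{Proving Theorem~\ref{thm:reduction}}
\label{sec:proof}

It remains to connect the variables to the clauses. Since a variable gadget has an even number of ports, we use every clause twice.

\begin{proof}
Discard any variable of $\inst$ that occurs in no clause. We may also assume that the incidence graph of variables and clauses is connected. Indeed, if variables $x$ and $y$ lie in different components, add five new variables $z_1,\ldots,z_5$ and the clauses
\[
(x,z_1,z_2),\qquad(y,z_3,z_4),\qquad(z_2,z_4,z_5).
\]
Any assignment extends over these clauses by setting $z_1=1-x$, $z_3=1-y$, $z_2=z_4=0$ and $z_5=1$. So solvability is unchanged, and repeating this step increases the number $c$ of clauses by a factor of at most four.

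Let the variables be $x_1,\ldots,x_t$, and suppose that $x_i$ occurs $n_i$ times. We build $M_\inst$ in three steps:
\begin{enumerate}[(1)]
\item For each variable $x_i$, take a variable gadget $W_{n_i}$.
\item For each clause, take two clause gadgets.
\item For each clause gadget, attach its three ports by joints of weight $1$ to unused ports of the gadgets for its three variables.
\end{enumerate}
Every port is used exactly once, and every gluing reverses orientation. Hence $M_\inst$ is closed, connected and orientable. No gluing matches fibres, so $M_\inst$ is an irreducible graph manifold whose pieces are copies of $B_1$ and $B_4$. It has $6c$ fork gadgets, $2c$ clause gadgets and $12c$ joints.

Fix once and for all triangulations of $J_0$ and $J_1$ in which each port consists of two triangles, with edges of slopes $s$, $h$ and $s+h$. For each of the two weights, fix a triangulation of $T^2\times[0,1]$ that connects two such ports according to the joint. Gluing copies of these four triangulations produces, in polynomial time, a triangulation of $M_\inst$ with $O(c)$ tetrahedra.

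We now prove the equivalence.
\begin{itemize}
\item \emph{(i) implies (ii).}
Take a solution of $\inst$, with values $x_i\in\{0,1\}$. Every joint lies in, or on the boundary of, exactly one variable gadget. If it has weight $w$ and belongs to $x_i$, assign the integer $wx_i$ to both of its sides. On the torus inside each $J_\delta$, assign $-\delta$ to the side of $B_4$ and $0$ to the side of the guard.

Condition (b) of Lemma~\ref{l:build} holds by Lemma~\ref{l:joint}(a) and equation~\eqref{eq:guard}. Condition (a) holds for each guard, whose only integer is $0$. For the block $B_4$ in a fork belonging to $x_i$, the sum is $x_i+x_i-2x_i=0$. For the block $B_4$ in a gadget for the clause $(x_i,x_j,x_k)$, the sum is $x_i+x_j+x_k-1=0$. By Lemma~\ref{l:build}, the manifold $M_\inst$ carries a transitive Anosov flow.

\item \emph{(ii) implies (iii).}
Every Anosov flow is pseudo-Anosov.

\item \emph{(iii) implies (i).}
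Fix a pseudo-Anosov flow on $M_\inst$. By Observation~\ref{obs:variable}, all joints belonging to $x_i$ have a common value, which we assign to $x_i$. By Lemma~\ref{l:logic}, each clause then has exactly one true variable. Hence $\inst$ is solvable. \qedhere
\end{itemize}
\end{proof}

\section{Discussion}
\label{sec:conc}

Theorem~\ref{thm:reduction} proves \NP-hardness for every class of flows that contains the transitive Anosov flows and is contained in the pseudo-Anosov flows. Examples include topological Anosov flows and transitive pseudo-Anosov flows.

The classical obstructions cannot distinguish our solvable instances from the unsolvable ones. Every $M_\inst$ is irreducible, and its fundamental group has exponential growth. It also contains a non-separating torus, so it has positive first Betti number and carries a taut foliation \cite{gabai83}. Corollary~\ref{cor:obstruction} shows that, unless $\NP=\coNP$, any efficiently checkable obstruction must miss infinitely many of the unsolvable instances.

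Our results are lower bounds only. We do not show that \textsc{anosov flow} lies in \NP, or that it is decidable. For graph manifolds presented by their pieces and gluing matrices, membership in \NP\ is a natural next question. A proof would have to handle periodic pieces, and would have to control the covering degrees $k$ of Lemma~\ref{l:block} exactly, whereas we needed them only modulo three.

Burton and Spreer \cite{bs13} also showed that taut angle structures can be detected in linear time on triangulations of bounded treewidth. For our manifolds, dynamic programming over the graph of gadgets works in the same way, since each joint carries one bit. In a general graph manifold the periodic slopes carry more information than this. It would be interesting to know whether that is enough to make the problem hard at bounded treewidth.

Finally, our argument depends throughout on incompressible tori. The complexity of detecting Anosov or pseudo-Anosov flows on closed hyperbolic 3-manifolds is not addressed by these methods.

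\end{document}
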